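\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremCT}{Theorem (Chen and Tang)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb N}

\title{A short proof of the Chen--Tang theorem\\ on non-minimal asymptotic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Nathanson, Chen and Tang proved that for $h\ge 2^t\ge4$ the binary digit positions can be partitioned into $h$ classes, each made of infinitely many intervals of length at least $t$, so that the associated asymptotic basis of order $h$ is not minimal. We give a half-page proof, which shows that deleting the number $3$ does not change the $h$-fold sumset at all. The method works in every base $g$. It also lowers the threshold $h>g^t(g-1)$ in a related theorem of Tang and Ling to the optimal $h>g^t$.
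\end{abstract}

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$. For $A\subseteq\N$, let $hA$ be the set of sums of exactly $h$ elements of $A$, with repetition allowed. The set $A$ is an \emph{asymptotic basis of order $h$} if $hA$ contains all large integers. It is \emph{minimal} if no proper subset has this property.

For $W\subseteq\N$ and $g\ge2$, let $A_g(W)$ be the set of positive integers whose nonzero base-$g$ digits all occupy positions in $W$. Write $A(W)=A_2(W)$. Thus $A(W)$ consists of the finite nonempty sums of distinct powers $2^w$ with $w\in W$. To a partition $\N=W_0\cup\dots\cup W_{h-1}$ we associate
\[
A=A(W_0)\cup\dots\cup A(W_{h-1}).
\]
Nathanson \cite{N88} asked whether $A$ must be a minimal asymptotic basis of order $h$ when each $W_i$ is a union of intervals of at least two integers. The following theorem \cite{CT} shows that the answer is negative for every $h\ge4$.

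\begin{theoremCT}
Let $h$ and $t$ be integers with $2\le t\le\log h/\log2$. There is a partition $\N=W_0\cup\dots\cup W_{h-1}$ such that each $W_i$ is a union of infinitely many intervals of at least $t$ consecutive integers and $A$ is not a minimal asymptotic basis of order $h$.
\end{theoremCT}

\paragraph{Previous work.}
The upper bound on $t$ is sharp. Improving on Jia and Nathanson \cite{JN}, Chen and Chen \cite{CC} proved that $A$ is minimal if $2^t>h$ and every $W_i$ is infinite and contains $t$ consecutive integers.

We know of two proofs of the Chen--Tang theorem, and we refer to their arXiv versions. The original proof \cite{CT} treats $h>2^t$ and $h=2^t$ separately. For $h>2^t$ it rewrites binary expansions repeatedly, controlling multiplicities and gaps, and shows that $A(W_0)$ alone is an asymptotic basis of order $h$. For $h=2^t$ it deletes the element $4$ and uses six different decompositions. Tang and Ling \cite[Theorem 1]{TL} extend the theorem to base $g$ by deleting $g^2$ and considering nine subcases. By a separate induction they show that one can have $n\in hA_g(W_0)$ for all $n\ge h$, provided $h>g^t(g-1)$ \cite[Theorem 2]{TL}.

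Recently Chen and Yan \cite{CY} characterized the partitions for which $A$ is \emph{strongly} minimal. This is a more restrictive property, so its failure does not by itself give non-minimality.

\paragraph{What is new.}
We prove the following form of the Chen--Tang theorem by one short argument, which covers all $h\ge2^t$ and uses only binary expansion.

\begin{theorem}\label{main}
Let $t\ge2$ and $h\ge2^t$ be integers. There is a partition $\N=W_0\cup\dots\cup W_{h-1}$ such that each $W_i$ is a union of infinitely many intervals of at least $t$ consecutive integers, $3\in A$, and every integer $n\ge h$ lies in $h(A\setminus\{3\})$. In particular, $A$ is an asymptotic basis of order $h$ that is not minimal.
\end{theorem}

The range $n\ge h$ is best possible because $0\notin A$, whereas the thresholds in \cite{CT} grow at least exponentially with $h$. Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:g}, which is not needed for Theorem~\ref{main}, recovers the other results of \cite{CT,TL} quoted above and replaces $h>g^t(g-1)$ by the optimal condition $h>g^t$.

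\paragraph{Sources of the ideas.}
Shifting digits down $t$ places into $W_0$ is the idea of Chen and Tang, and identity \eqref{eq:id} below is their Subcase 2.2 with $3$ in place of $4$. A condition like \eqref{eq:P}, for $g=h=3$ and $t=1$, occurs in a criterion of Bai and Sun, as reported in \cite[Remark 1.2]{T}. Splitting summands to increase their number is a standard way to show that $A$ is a basis; see, for example, \cite{N22}.

Our simplification is to ask first for \emph{at most} $h$ summands, and to delete an element that splitting never creates. Halving a power of $2$, or detaching the lowest binary term of a number, can produce $4$ but never produces $3$. This removes the rewriting procedure, the size estimates and almost all of the case analysis.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Put $0$ and $1$ in $W_0$, and cut $\{2,3,4,\dots\}$ into consecutive blocks of $t$ integers. Assign the blocks in order to
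\[
W_0,\ W_1,\ W_0,\ W_2,\ \dots,\ W_0,\ W_{h-1},
\]
and repeat this pattern forever. Each $W_i$ is a union of infinitely many intervals of at least $t$ integers. Every block outside $W_0$ follows a block inside $W_0$, so
\begin{equation}\label{eq:P}
0,1\in W_0,\qquad\text{and}\qquad w-t\in W_0\setminus\{0,1\}\quad\text{for all }w\in\N\setminus W_0.
\end{equation}
In particular $3\in A(W_0)$, and $3$ lies in no other $A(W_i)$. Let $B=A\setminus\{3\}$ and fix $n\ge h$. Note that $n\ge4$.

\medskip
\noindent\textbf{Step 1: $n$ is a sum of at most $h$ elements of $B$.}
Group the terms of the binary expansion of $n$ by class to get $n=a_0+\dots+a_{h-1}$ with $a_i\in A(W_i)\cup\{0\}$. If $a_0\ne3$, discard the zero terms and we are done. If $a_0=3$, then all nonzero binary digits of the positive integer $n-3$ lie outside $W_0$. By \eqref{eq:P}, $n-3=2^ty$ with $y\in A(W_0\setminus\{0,1\})$. Both $y$ and $y+3$ lie in $A(W_0)$ and exceed $3$, so
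\begin{equation}\label{eq:id}
n=(y+3)+\underbrace{y+\dots+y}_{2^t-1}
\end{equation}
is a sum of $2^t\le h$ elements of $B$.

\medskip
\noindent\textbf{Step 2: every $b\in B$ with $b>1$ is a sum of two elements of $B$.}
All powers of $2$, including $1$, lie in $B$. If $b$ is a power of $2$, split it into halves. Otherwise detach its lowest binary term. What remains is an even element of $A$, so it lies in $B$.

\medskip
Start with the representation from Step 1. While it has fewer than $h$ terms, some term exceeds $1$ because $n\ge h$, and we split that term by Step 2. Each split adds one term, so we reach exactly $h$ terms. Hence $n\in hB$. \qed

\section{Complements}\label{sec:g}

Steps 1 and 2 use no property of the partition except \eqref{eq:P}, which the partitions of Chen and Tang also satisfy. Moreover, our construction gives a partition with the required interval structure and property \eqref{eq:P} for all $t\ge1$ and $h\ge2$. The next result therefore contains both theorems of \cite{TL}. Part (b) with $g=2$ contains the stronger statement of Chen and Tang for $h>2^t$ \cite[Remark 1]{CT}.

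\begin{theorem}\label{gadic}
Let $g\ge2$, $t\ge1$ and $h\ge g^t$ be integers. Let $\N=W_0\cup\dots\cup W_{h-1}$ be a partition satisfying \eqref{eq:P}, and put $A_g=A_g(W_0)\cup\dots\cup A_g(W_{h-1})$.
\begin{enumerate}
\item[\rm(a)] We have $g+1\in A_g$, and every $n\ge h$ lies in $h(A_g\setminus\{g+1\})$.
\item[\rm(b)] If $h>g^t$, then every $n\ge h$ lies in $hA_g(W_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Y=A_g(W_0\setminus\{0,1\})\cup\{0\}$. If $y\in Y$ and $1\le r\le g^2-1$, then $y+r\in A_g(W_0)$, because $r$ uses only the positions $0$ and $1$, which $y$ leaves empty.

(a) By \eqref{eq:P}, $g+1$ lies in $A_g(W_0)$ and in no other $A_g(W_i)$. Let $B=A_g\setminus\{g+1\}$. Group the base-$g$ expansion of $n$ by class as $n=a_0+\dots+a_{h-1}$. If $a_0\ne g+1$, discard the zero terms. Otherwise \eqref{eq:P} gives $n=g+1+g^ty$ with $y\in Y$. If $y>0$, then $y\ge g^2>g+1$, and we use $y+g+1$ together with $g^t-1$ copies of $y$. If $y=0$, we use the two terms $g$ and $1$. Thus $n$ is a sum of at most $h$ elements of $B$.

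Every number with exactly one nonzero digit lies in $B$. Those greater than $1$ split within $B$ as
\[
g^k=g^{k-1}+(g-1)g^{k-1}\quad(k\ge1),\qquad cg^k=g^k+(c-1)g^k\quad(2\le c<g).
\]
From any other $b\in B$, detach the lowest nonzero term of its expansion. What remains is an element of $A_g$ divisible by $g$, so it lies in $B$. Hence every element of $B$ other than $1$ is a sum of two elements of $B$, and we reach exactly $h$ terms as before.

(b) Write $n=m+r$, where $m\ge0$ is a multiple of $g^2$ and $h\le r\le h+g^2-1$. Since $h+g^2-1\le h(g^2-1)$, we can write $r=r_1+\dots+r_h$ with $1\le r_j\le g^2-1$. Separating the digits of $m$ inside and outside $W_0$ and using \eqref{eq:P}, we get $m=x+g^ty$ with $x,y\in Y$. Add $x$ to $r_1$, and add $y$ to each of $r_2,\dots,r_{g^t+1}$, which is possible because $h\ge g^t+1$. We now have $h$ elements of $A_g(W_0)$ with sum $n$.
\end{proof}

\begin{remark}
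The condition $h>g^t$ in (b) is necessary for every partition in which $W_1$ contains infinitely many intervals of $t$ integers. Indeed, suppose that $h\le g^t$ and $\{s,\dots,s+t-1\}\subseteq W_1$. Every element of $A_g(W_0)$ below $g^{s+t}$ is at most $g^s-1$, and
\[
h(g^s-1)\le g^{s+t}-g^t<g^{s+t}-1.
\]
So $g^{s+t}-1\notin hA_g(W_0)$ for infinitely many $s$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{CC}
F.-J. Chen and Y.-G. Chen, \emph{On minimal asymptotic bases}, European J. Combin. \textbf{32} (2011), 1329--1335.

\bibitem{CY}
S.-Q. Chen and X.-Y. Yan, \emph{On strongly minimal asymptotic bases of order $h$ generated by powers of $2$}, arXiv:2610.15416 (2026).

\bibitem{CT}
Y.-G. Chen and M. Tang, \emph{On a problem of Nathanson}, Acta Arith. \textbf{185} (2018), 275--280; arXiv:1711.00174.

\bibitem{JN}
X.-D. Jia and M. B. Nathanson, \emph{A simple construction of minimal asymptotic bases}, Acta Arith. \textbf{52} (1989), 95--101.

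\bibitem{N88}
M. B. Nathanson, \emph{Minimal bases and powers of $2$}, Acta Arith. \textbf{49} (1988), 525--532.

\bibitem{N22}
M. B. Nathanson, \emph{A new class of minimal asymptotic bases}, in: Combinatorial and Additive Number Theory V, Springer Proc. Math. Stat. \textbf{395}, Springer, 2022, 263--276; arXiv:2006.14562.

\bibitem{T}
M. Tang, \emph{Minimal asymptotic $g$-adic bases from arbitrary partitions}, arXiv:2610.23152 (2026).

\bibitem{TL}
M. Tang and D.-R. Ling, \emph{On asymptotic bases and minimal asymptotic bases}, Colloq. Math. \textbf{170} (2022), 65--77; arXiv:1810.10925.

\end{thebibliography}
\end{document}
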